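# Arbitrary Orderings for Symmetric Submodular Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwata and Konno (2026) showed that an $\alpha$-ordering of a symmetric submodular function ends with a contractible pair for every $\alpha\in[-1,1]$. This unifies the algorithm of Queyranne for a nontrivial minimizer with that of Nagamochi for extreme sets.

In this paper, we replace their inequality by one that holds for every ordering and is best possible among submodular functions. It has two consequences. First, we determine all additive greedy rules that yield a contractible pair, including nonlinear rules and rules that change from step to step. In particular, a sequence of parameters $\alpha_2,\alpha_3,\dots$ works if and only if it is nondecreasing and lies in $[-1,1]$. Second, we show that a random ordering can replace a greedy one. This gives a randomized combinatorial algorithm that finds all extreme sets in $O(\log n)$ rounds of polynomially many oracle calls, where $n$ is the cardinality of the ground set.

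## 1 Introduction

Let $V$ be a set of $n\ge2$ elements. A function $f:2^V\to\mathbb R$ is *submodular* if
$$f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)\qquad(\forall X,Y\subseteq V),$$
and *symmetric* if $f(X)=f(V\setminus X)$ for all $X\subseteq V$. Cut functions of graphs and hypergraphs have both properties. A *nontrivial minimizer* of $f$ minimizes it among the nonempty proper subsets of $V$. A nonempty proper subset $X$ is *extreme* if $f(Z)>f(X)$ for every nonempty $Z\subsetneq X$. Every minimal nontrivial minimizer is extreme.

Queyranne [14], generalizing the minimum-cut algorithm of Nagamochi and Ibaraki [13], found a nontrivial minimizer of a symmetric submodular function with $O(n^3)$ oracle calls. The same bound was obtained by Nagamochi [12] for all extreme sets, and by Goemans and Soto [8] for minimization over a hereditary family. These algorithms repeatedly build a greedy ordering and contract its last two elements. Iwata and Konno [9] placed the orderings involved in a single family, the $\alpha$-orderings. Fox and Woodruff [6] then observed that the case $\alpha=0$ needs only comparisons, and gave a version of it with a prescribed first element.

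Fewer oracle calls suffice if one leaves orderings behind. The randomized reductions of [4, 11] to general submodular function minimization, combined with the algorithm of Ene and Nguyen [5], find a nontrivial minimizer with $\tilde O(n^2)$ calls.

All these methods are highly sequential. A *round* is a batch of oracle calls that depend only on the answers of earlier rounds. The ordering algorithms, as stated, use $\Theta(n^2)$ rounds. For general submodular functions, polynomially many calls require $\Omega(n/\log n)$ rounds [1], while $\tilde O(n^{1/3}M^{2/3})$ rounds suffice for integer values in $[-M,M]$ [2].

Our starting point is the table of $O(n^2)$ values that is read when an ordering is built. We show that every such table has a pointwise least submodular extension (Theorem 2). This gives the best lower bound on $f(X)$ that follows from the table and submodularity, whether or not the ordering is greedy.

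Our first main result describes the whole range of additive greedy rules. Suppose that the $i$-th element minimizes $f(V_{i-1}\cup\{v\})+\varphi_i(f(\{v\}))$, where $V_{i-1}$ is the set already chosen and $\varphi_2,\varphi_3,\dots$ are arbitrary real functions. We prove that the last two elements always form a contractible pair if and only if every $\varphi_i$ is $1$-Lipschitz and every $\varphi_{i+1}-\varphi_i$ is nondecreasing (Corollary 2 and Theorem 5). The result of [9] is the case $\varphi_i(t)=\alpha t$.

Our second main result is a randomized algorithm that finds all extreme sets in $O(\log n)$ rounds of polynomially many calls (Theorem 4). It allows arbitrary real values, and it also solves the problem of Goemans and Soto. The algorithm follows the random contraction paradigm of Karger [10], which has been extended to hypergraphs [7] and studied for polymatroids [3]. Here no edges are given, and the table of a random ordering takes their place.

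The exponent in Theorem 4 is large, so we do not reduce the total number of oracle calls. We leave open whether orderings alone can give a subcubic algorithm.

Section 2 recalls $\alpha$-orderings, and Section 3 proves the inequality for arbitrary orderings. Sections 4 and 5 treat greedy and random orderings, respectively. Section 6 shows that the conditions of Section 4 are necessary.

## 2 $\alpha$-Orderings and Special Pairs

We write $X+v$, $X-v$, and $f(v)$ for $X\cup\{v\}$, $X\setminus\{v\}$, and $f(\{v\})$. We also write $a^+:=\max\{a,0\}$. A set *separates* $u$ and $v$ if it contains exactly one of them. For an ordering $(v_1,\dots,v_n)$ of $V$, let $V_i:=\{v_1,\dots,v_i\}$ and $V_0:=\varnothing$.

**Definition 1 (Contractible and Pendent Pairs).** A pair $(u,v)$ of distinct elements is *contractible* if $f(X)\ge\min_{z\in V}f(z)$ for every $X$ that separates $u$ and $v$. It is *pendent* if $f(X)\ge f(v)$ for every such $X$.

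**Definition 2 ($\alpha$-Ordering).** An ordering is an *$\alpha$-ordering* if
$$f(V_i)+\alpha f(v_i)\le f(V_{i-1}+v_j)+\alpha f(v_j)\qquad(1\le i<j\le n).$$

**Theorem 1 (Iwata and Konno [9]).** *Let $f$ be symmetric and submodular, and let $(v_1,\dots,v_n)$ be an $\alpha$-ordering. If $X$ separates $v_{n-1}$ and $v_n$, then*
$$2f(X)\ge\min_{x\in X}(1+\alpha)f(x)+(1-\alpha)f(v_n).$$
*In particular, $(v_{n-1},v_n)$ is contractible if $\alpha\in[-1,1]$.*

## 3 An Inequality for Arbitrary Orderings

In this section, $f$ is submodular but need not be symmetric, and $(v_1,\dots,v_n)$ is any ordering. Its *table* consists of $f(\varnothing)$ and the values $f(V_i+v_j)$ for $0\le i<j\le n$.

For distinct $u,v\notin A$, put
$$I(u,v\mid A):=f(A+u)+f(A+v)-f(A)-f(A+u+v)\ \ge 0 .$$
Let $b_i:=f(V_i)-f(V_{i-1})$, and let $c_{ij}:=I(v_i,v_j\mid V_{i-1})$ for $i<j$. With the convention $\max\varnothing=0$, define
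$$L(X):=f(\varnothing)+\sum_{v_i\in X}b_i+\sum_{v_i\notin X}\max\{c_{ij}\mid j>i,\ v_j\in X\}.$$

**Theorem 2.** *The function $L$ is submodular, has the same table as $f$, and satisfies $L\le g$ for every submodular function $g$ with this table.*

*Proof.* For $\theta>0$, let $S_{i,\theta}:=\{v_i\}\cup\{v_j\mid j>i,\ c_{ij}\ge\theta\}$. The contribution of $v_i$ to the last sum in $L(X)$ equals
$$\int_0^\infty\bigl(\mathbf 1[X\cap S_{i,\theta}\ne\varnothing]-\mathbf 1[v_i\in X]\bigr)\,d\theta .$$
The integrand is submodular in $X$, and hence so is $L$.

Since $L$ depends only on the table, it suffices to prove the last assertion for $g=f$. Put $X_i:=X\cup V_i$. Then
$$f(X)=f(V)-\sum_{v_i\notin X}\bigl(f(X_i)-f(X_{i-1})\bigr).$$
Let $v_i\notin X$. The set $X_{i-1}$ contains $V_{i-1}$, and it contains $V_{i-1}+v_j$ for every $v_j\in X$. Submodularity therefore gives
$$f(X_i)-f(X_{i-1})\le b_i-\max\{c_{ij}\mid j>i,\ v_j\in X\}.\tag{1}$$
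Together with $f(V)=f(\varnothing)+\sum_i b_i$, this proves $f(X)\ge L(X)$.

If $X$ is a set of the table, then each $v_i\notin X$ is followed by at most one element of $X$. Hence (1) holds with equality, and $f(X)=L(X)$. ∎

Adding the bounds for $X$ and $V\setminus X$, we obtain the following.

**Corollary 1.** *Every $X\subseteq V$ satisfies*
$$f(X)+f(V\setminus X)-f(\varnothing)-f(V)\ \ge\ \sum_{i=1}^{n-1}\max\{c_{ij}\mid j>i,\ X\text{ separates }v_i\text{ and }v_j\}.$$
*There is a submodular function with the same table for which equality holds for all $X$.*

## 4 A Family of Greedy Orderings

We now allow the greedy rule to depend on both the element and the step.

**Theorem 3.** *Let $f$ be symmetric and submodular, and let $w_2\le w_3\le\dots\le w_n$ be real functions on $V$. Suppose that*
$$f(V_i)+w_i(v_i)\le f(V_{i-1}+v_j)+w_i(v_j)\qquad(2\le i<j\le n).$$
*If $X$ separates $v_{n-1}$ and $v_n$, and $v_1\notin X$, then*
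$$2f(X)\ge\min_{x\in X}\bigl(f(x)+w_2(x)\bigr)+f(v_n)-w_n(v_n).$$

*Proof.* Let $j_1<\dots<j_k=n$ be the indices $j$ such that $X$ separates $v_{j-1}$ and $v_j$. Put $j_0:=1$ and $z_t:=v_{j_t}$, and note that $z_1\in X$. Write $m_i(v):=f(V_{i-1}+v)-f(V_{i-1})$, so that $c_{ij}=m_i(v_j)-m_{i+1}(v_j)$.

For $j_{t-1}\le i<j_t$, the set $X$ separates $v_i$ and $z_t$. Hence Corollary 1 yields
$$2f(X)-2f(\varnothing)\ge\sum_{t=1}^k\bigl(m_{j_{t-1}}(z_t)-m_{j_t}(z_t)\bigr)
=m_1(z_1)-m_n(v_n)+\sum_{t=1}^{k-1}\bigl(m_{j_t}(z_{t+1})-m_{j_t}(z_t)\bigr).$$
By symmetry, $m_1(z_1)-m_n(v_n)=f(z_1)+f(v_n)-2f(\varnothing)$. By assumption, the $t$-th term of the last sum is at least
$$w_{j_t}(z_t)-w_{j_t}(z_{t+1})\ge w_{j_t}(z_t)-w_{j_{t+1}}(z_{t+1}).$$
These bounds add up to $w_{j_1}(z_1)-w_n(v_n)\ge w_2(z_1)-w_n(v_n)$. ∎

Taking $w_i(v)=\alpha f(v)$ recovers Theorem 1. When $v_1\in X$, one applies Theorem 3 to $V\setminus X$ and uses the fact that $v_1$ minimizes $(1+\alpha)f(v)$.

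**Definition 3 ($\varphi$-Ordering).** Let $\varphi=(\varphi_2,\varphi_3,\dots)$ be a sequence of functions from $\mathbb R$ to $\mathbb R$. An ordering is a *$\varphi$-ordering* if
$$f(V_i)+\varphi_i(f(v_i))\le f(V_{i-1}+v_j)+\varphi_i(f(v_j))\qquad(2\le i<j\le n).$$

The first element is arbitrary, and such an ordering can be built with $O(n^2)$ oracle calls. We consider two conditions on $\varphi$.

- **(A)** $|\varphi_i(q)-\varphi_i(p)|\le|q-p|$ for all $i\ge2$ and $p,q\in\mathbb R$.
- **(B)** $\varphi_{i+1}-\varphi_i$ is nondecreasing for all $i\ge2$.

**Corollary 2.** *If $\varphi$ satisfies (A) and (B), then every $\varphi$-ordering of a symmetric submodular function ends with a contractible pair.*

*Proof.* Put $\lambda:=\min_v f(v)$ and $w_i(v):=\varphi_i(f(v))-\varphi_i(\lambda)$. Then $w_i\le w_{i+1}$ by (B), and $|w_i(v)|\le f(v)-\lambda$ by (A). Let $X$ separate $v_{n-1}$ and $v_n$. By symmetry we may assume $v_1\notin X$, and Theorem 3 gives $2f(X)\ge2\lambda$. ∎

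Thus every such rule can be used in the contraction algorithm of [9].

## 5 Random Orderings and Extreme Sets

A greedy ordering takes $\Theta(n)$ rounds and yields one contraction. In this section, we obtain $\Omega(n)$ contractions from a random ordering in two rounds. Throughout, $f$ is symmetric and submodular. We assume exact real arithmetic and access to exponential random variables.

Put $\varepsilon:=1/100$ and $K:=10^5$. For a given ordering, $V_{<u}$ denotes the set of elements that precede $u$. For distinct $u,v,y$, put
$$\Delta_u(v,y):=\bigl|I(u,v\mid A)-I(u,y\mid A)\bigr|,\qquad\text{where }A=V_{<u}\setminus\{v,y\}.$$

**Algorithm $\mathsf{Shrink}(V,f)$**

1. Let $H$ consist of $\lceil n/2\rceil$ elements with the largest values $f(v)$. Give them independent uniform labels in $\{1,\dots,K\}$. Order $V$ with $V\setminus H$ first and then $H$ by label, breaking ties by a fixed order.
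2. Choose $y\in H$ uniformly. Let $U$ be the set of elements with the same label as $y$, and let $m:=|U|$.
3. For $u\notin U$ and $v\in U$, compute $c(u,v):=I(u,v\mid V_{<u}-v)$. For $v\in U-y$, compute $d(v):=\sum_{u\in U-v-y}\Delta_u(v,y)$. Put $d(y):=0$.
4. For $u\notin U$, let $\mu_u$ be a median of $(c(u,v))_{v\in U}$. For $v\in U$, put $\rho(v):=\sum_{u\notin U}|c(u,v)-\mu_u|$. Let $r$ be the $\lceil0.9m\rceil$-th smallest of these values, and let $N:=\{v\in U\mid\rho(v)\le r\}$.
5. Draw independent exponential variables $\xi_u$ $(u\notin U)$ of mean $r$, with $\xi_u=0$ if $r=0$. Perform one of the following operations, chosen uniformly.
   - (i) Contract $V\setminus H$.
   - (ii) Contract $C:=\{v\in N\mid d(v)\le2\varepsilon r\}$.
   - (iii) Contract $C':=\{v\in U\mid c(u,v)\ge\mu_u-\xi_u\text{ for all }u\notin U\}$.
   - (iv) Merge each $v\in U$ with the first $u\notin U$ such that $c(u,v)>\mu_u+\xi_u$, if there is one.

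The algorithm makes $O(n^2)$ oracle calls in two rounds. Its analysis rests on a version of Corollary 1 in which the ordering is read from both ends toward the interval $U$.

**Lemma 1.** *Suppose that $X$ separates $y$ and some $x\in U$. For $u\notin U$, put*
$$M_u:=\max\{c(u,v)\mid v\in U,\ X\text{ separates }u\text{ and }v\}.$$
*Then every $v\in U$ satisfies*
$$2f(X)-2f(v)\ge\sum_{u\notin U}\bigl(M_u-c(u,v)\bigr)-d(x)-d(v).$$

*Proof.* For $A\subseteq B\subseteq V$ and $Y\subseteq V$, define
$$J_{A,B}(Y):=f(A\cup(B\cap Y))+f(A\cup(B\setminus Y))-f(A)-f(B).$$
If $Y$ separates $u,z\in B\setminus A$, then
$$J_{A,B}(Y)-J_{A+u,B}(Y)\ge I(u,z\mid A),\tag{2}$$
$$J_{A,B}(Y)-J_{A,B-u}(Y)\ge I(u,z\mid B-u-z),\tag{3}$$
with equality for $Y=\{z\}$. To see this, assume $z\in Y$ by complementing $Y$ if necessary. Put $Z:=A\cup(B\cap Y)$ and $Z':=A\cup(B\setminus Y)$. The two left-hand sides are
$$f(A+u)-f(A)-f(Z+u)+f(Z)\quad\text{and}\quad f(Z')-f(Z'-u)-f(B)+f(B-u).$$
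Now use submodularity with $Z\supseteq A+z$ and $Z'\subseteq B-z$. Both inclusions are equalities when $Y=\{z\}$.

Start from $(A,B)=(\varnothing,V)$. Apply (2) to the elements before $U$ in order, and then (3) to the elements after $U$ in reverse order. Writing $J$ for the resulting function, we get
$$2f(X)-2f(\varnothing)\ge\sum_{u\notin U}M_u+J(X),\qquad 2f(v)-2f(\varnothing)=\sum_{u\notin U}c(u,v)+J(\{v\}).$$

Next, fix $z\in U-y$ and apply (2) to the elements $u\in U-z-y$ in order. The set $A$ used for $u$ is $V_{<u}\setminus\{z,y\}$. At the end we have $B\setminus A=\{z,y\}$, so $J_{A,B}$ takes a single value on all sets that separate $z$ and $y$.

Taking $z=v$ gives $J(\{v\})\le J(\{y\})+d(v)$, which is also true for $v=y$. Taking $z=x$, and noting that $X$ separates each $u$ from $x$ or from $y$, gives $J(X)\ge J(\{y\})-d(x)$. The lemma follows. ∎

Call $v\in U$ *good* if $d(v)\le\varepsilon(\rho(v)+\rho(y))$.

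**Lemma 2.** *For sufficiently large $n$, the following hold together with probability at least $0.7$: $m\ge n/(4K)$, $y\in N$, and at least $0.95m$ elements of $U$ are good.*

*Proof.* The variable $m-1$ is binomial with mean $(|H|-1)/K$. So the first condition holds with probability at least $0.9$ for large $n$.

Given the labels and $U$, the set $N$ is determined and $y$ is uniform in $U$. So the second condition holds with probability at least $0.9$.

For the third, we first observe that $\Delta_u(v,y)=|c(u,v)-c(u,y)|$ for $v\in U-y$ and $u\notin U$. This is immediate if $u$ precedes $U$. If $u$ follows $U$, it comes from the identity
$$I(u,v\mid A)+I(u,y\mid A+v)=I(u,y\mid A)+I(u,v\mid A+y).$$
Hence $\sum_{u\notin U}\Delta_u(v,y)\le\rho(v)+\rho(y)$.

Now fix $y$, an element $v\in H-y$, and the labels of all other elements. This determines every $\Delta_u(v,y)$. Let $D$ be their sum, and let $D_k$ be the part of the sum over the elements with label $k$.

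If $v$ and $y$ both receive label $k$ and $v$ is not good, then $D_k>\varepsilon(D-D_k)$, that is, $D_k>D/101$. At most $100$ labels have this property. The expected number of elements of $U$ that are not good is therefore at most $100n/K^2$. By Markov's inequality, this number exceeds $n/(80K)$ with probability at most $0.08$. Finally, $n/(80K)\le0.05m$ under the first condition. ∎

**Lemma 3.** *There are absolute constants $\gamma\in(0,1)$ and $n_0$ with the following property. Let $n\ge n_0$, and let $X$ be a nonempty proper subset with $f(X)<f(x)$ for all $x\in X$. With probability at least $\gamma$, $\mathsf{Shrink}$ leaves at most $(1-\gamma)n$ elements and merges no two elements separated by $X$.*

*Proof.* If some $v\in H$ has $f(v)\le f(X)$, then $V\setminus H$ is disjoint from $X$, and operation (i) succeeds. So assume $f(v)>f(X)$ for all $v\in H$, and fix an outcome of Steps 1–4 as in Lemma 2. It suffices to show that one of the operations, with probability $\Omega(1)$, removes $\Omega(m)$ elements without merging across $X$.

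The set $C$ contains $y$ and all good elements of $N$, so $|C|\ge0.85m$. If $X$ separates no two elements of $C$, then (ii) succeeds. We may thus assume that $X$ separates $y$ and some $x\in C$.

Take $M_u$ from Lemma 1. With all sums over $u\notin U$, put
$$p(v):=\sum(c(u,v)-\mu_u)^+,\qquad q(v):=\sum(\mu_u-c(u,v))^+,$$
$$P:=\sum(M_u-\mu_u)^+,\qquad Q:=\sum(\mu_u-M_u)^+ .$$
Then $\rho=p+q$. Since $f(X)<f(v)$, Lemma 1 gives
$$P-Q<p(v)-q(v)+2\varepsilon r+d(v)\qquad(\forall v\in U).\tag{4}$$
From $M_u\ge\min\{c(u,x),c(u,y)\}$ we get $Q\le q(x)+q(y)\le2r$. Taking $v=y$ in (4), we obtain $P<4r$. In particular, $r>0$. We distinguish two cases.

**Case 1 ($Q\ge\varepsilon r$).** We show that (iii) succeeds. With probability $1-e^{-Q/r}\ge1-e^{-\varepsilon}$, some $u$ satisfies $\xi_u<\mu_u-M_u$. Condition on $u^*$ being the first such element. Every $v\in C'$ then has $c(u^*,v)>M_{u^*}$, so it lies on the same side of $X$ as $u^*$.

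Under this conditioning, the other $\xi_u$ remain independent, and each is stochastically at least as large as before. At least $0.4m$ elements $v\in N$ have $c(u^*,v)\ge\mu_{u^*}$. Each of them belongs to $C'$ with probability at least $e^{-q(v)/r}\ge e^{-1}$. Hence the conditional expectation of $|C'|$ is at least $0.14m$. Since $|C'|\le m$, we have $|C'|\ge0.07m$ with conditional probability at least $0.07$.

**Case 2 ($Q<\varepsilon r$).** We show that (iv) succeeds. Write $p(v)=s(v)+p'(v)$, where
$$s(v):=\sum\bigl(c(u,v)-\max\{\mu_u,M_u\}\bigr)^+,\qquad p'(v):=\sum\bigl(\min\{c(u,v),M_u\}-\mu_u\bigr)^+ .$$
We have $p'(v)\le P$. Since $\mu_u$ is a median, the average of $p'$ over $U$ is at most $P/2$. For good $v$, inequality (4) gives
$$s(v)>P-p'(v)+q(v)-4\varepsilon r-\varepsilon\rho(v).\tag{5}$$

We claim that at least $0.05m$ elements of $U$ satisfy $s(v)\ge r/20$.

- Suppose that $P\ge r/2$. At least $m/3$ elements have $p'(v)\le3P/4$, and at least $m/3-0.15m$ of these are good and lie in $N$. For them, (5) gives $s(v)>r/8-5\varepsilon r>r/20$.
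- Suppose that $P<r/2$. At least $0.1m$ elements have $\rho(v)\ge r$, and at least $0.05m$ of these are good. For them, adding $s(v)\ge p(v)-P$ to (5) gives $2s(v)>0.99\rho(v)-0.54r\ge0.45r$.

This proves the claim.

With probability $e^{-P/r}\ge e^{-4}$, we have $\xi_u\ge(M_u-\mu_u)^+$ for all $u$. Condition on this event. Then $v$ is merged with $u$ only if $c(u,v)>M_u$, so no merged pair is separated by $X$.

By memorylessness, $v$ is merged with conditional probability $1-e^{-s(v)/r}$. By the claim, the expected number of merged elements of $U$ is at least $0.002m$. So at least $0.001m$ of them are merged with conditional probability at least $0.001$. Each such element reduces the size of the ground set by one. ∎

**Theorem 4.** *There is a randomized algorithm that finds all extreme sets of a symmetric submodular function with probability at least $1-2^{-n}$. It uses $n^{O(1)}$ oracle calls in $O(\log n)$ rounds, and $n^{O(1)}$ arithmetic operations.*

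*Proof.* Put $T:=\lceil\gamma^{-1}\ln n\rceil$. A *trial* applies $\mathsf{Shrink}$ repeatedly to the contracted function, which is again symmetric and submodular. It stops after $T$ applications, or as soon as fewer than $n_0$ elements remain. It records every proper subset of $V$ that is represented by a single element at some stage. If fewer than $n_0$ elements remain at the end, it also records all their nonempty proper unions.

Let $X$ be extreme. As long as $X$ is a union of at least two current elements, each of them represents a proper subset of $X$, so Lemma 3 applies. Since $(1-\gamma)^Tn\le1$, a trial records $X$ with probability at least $\gamma^T=n^{-O(1)}$.

Run $\lceil2n\gamma^{-T}\rceil$ independent trials in parallel, and evaluate all recorded sets in one more round. The probability that some extreme set is missed is at most $2^ne^{-2n}\le2^{-n}$.

Suppose that none is missed. Every nonempty proper subset $Y$ contains an extreme set $Z$ with $f(Z)\le f(Y)$, namely a minimal minimizer among its nonempty subsets. Therefore a recorded set $Y$ is extreme if and only if no recorded $Z\subsetneq Y$ has $f(Z)\le f(Y)$. This test needs no further oracle calls. ∎

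**Corollary 3.** *Let $\mathcal I\subseteq2^V\setminus\{V\}$ be closed under taking subsets and given by a membership oracle. All minimal minimizers of $f$ over the nonempty members of $\mathcal I$ can be found within the bounds of Theorem 4.*

*Proof.* These are exactly the extreme sets in $\mathcal I$ of smallest value. ∎

## 6 Conditions for Obtaining Special Pairs from $\varphi$-Orderings

We finish with the converse of Corollary 2.

**Theorem 5.** *Suppose that every $\varphi$-ordering of every symmetric submodular function ends with a contractible pair. Then $\varphi$ satisfies (A) and (B).*

*Proof.* Fix $i\ge2$. Both counterexamples use the following construction.

Take a cycle with at least four vertices, one of which is called $s$. Give each edge $e$ the weight $M+a_e$, where the reals $a_e$ are fixed and $M$ is large. Replace $s$ by a set $S$ of $i-1$ elements, and replace each of the two edges $\{s,u\}$ by the hyperedge $S+u$. Let $f$ be the cut function of this hypergraph minus $2M$. It is symmetric and submodular.

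The singleton values of $f$ do not depend on $M$. All elements of $S$ have the same value, which we denote by $f(s)$.

Let $\varnothing\ne A\subsetneq S$. Then $f(A+z)=f(s)$ for $z\in S\setminus A$, whereas $f(A+z)\ge M-O(1)$ for $z\notin S$. Hence, for large $M$, a $\varphi$-ordering may begin with the elements of $S$.

From then on, as long as the chosen set forms an arc of the cycle, only the neighbors of this arc can be selected. Indeed, any other vertex gives the value $2M+O(1)$.

**Case 1 ((A) fails for $\varphi_i$).** There are $p,q$ with $t:=\varphi_i(q)-\varphi_i(p)>|q-p|$. Take the cycle $(s,v,x,y)$. Choose either $\sigma\in\{p,q\}$, and put
$$a_{sv}=a:=\frac{p-q-t+2\sigma}{4},\qquad a_{vx}=p-a,\qquad a_{xy}=q-\sigma+a,\qquad a_{ys}=\sigma-a .$$
Then $f(s)=\sigma$, $f(v)=p$, $f(x)=p+q-\sigma$, and $f(y)=q$. Moreover,
$$f(S+v)=\frac{p+q+t}{2},\qquad f(S+y)=\frac{p+q-t}{2}.$$
Thus $v$ and $y$ tie at step $i$. Selecting $v$ leaves $x$ and $y$ as the last two elements. The set $S+y$ separates them, and $f(S+y)<\min\{p,q\}=\min_zf(z)$. So they are not a contractible pair.

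**Case 2 ((A) holds, but $\varphi_{i+1}-\varphi_i$ is not nondecreasing).** There are $p<q$ such that, with $h:=q-p$, the numbers
$$\delta:=\frac{h+\varphi_i(q)-\varphi_i(p)}{2},\qquad\delta':=\frac{h+\varphi_{i+1}(q)-\varphi_{i+1}(p)}{2}$$
satisfy $\delta'<\delta$. By (A), both lie in $[0,h]$. Put $\eta:=(\delta-\delta')/2>0$. Take the cycle $(s,v,x,y,u)$ with
$$a_{sv}=\frac{p+\delta+\delta'}{2},\qquad a_{vx}=q-a_{sv},\qquad a_{xy}=a_{us}=\frac p2-\eta,\qquad a_{yu}=\frac p2+\eta .$$
Then $f(s)=p+\delta'$, $f(v)=q$, $f(x)=q-\delta$, and $f(y)=f(u)=p$. Hence $\min_zf(z)=p$.

At step $i$, we have
$$f(S+u)-f(S+v)=(p+\delta)-(q-\delta)=\varphi_i(q)-\varphi_i(p),$$
so we may select $u$. At step $i+1$, we have
$$f(S+u+y)-f(S+u+v)=(p+\delta')-(q-\delta')=\varphi_{i+1}(q)-\varphi_{i+1}(p),$$
so we may select $v$. The last two elements are $x$ and $y$. The set $\{u,y\}$ separates them and has value $p-2\eta<p$. So they are not a contractible pair. ∎

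In Case 1 with $i=2$, we may choose $\sigma$ to minimize $\sigma+\varphi_2(\sigma)$ over $\{p,q\}$. Then the first element also obeys the greedy rule, as in Definition 2. Thus a single function $\varphi$ used at all steps always yields a contractible pair if and only if it is $1$-Lipschitz. For $\varphi(t)=\alpha t$, this gives the converse in [9] from one family of $4$-cycles.

**Corollary 4.** *Let $\varphi_i(t)=\alpha_it$. Every $\varphi$-ordering of every symmetric submodular function ends with a contractible pair if and only if $-1\le\alpha_2\le\alpha_3\le\cdots\le1$.*

In contrast, the larger family contains no new rule for pendent pairs.

**Proposition 1.** *Every $\varphi$-ordering of every symmetric submodular function ends with a pendent pair if and only if $\varphi_i(t)+t$ is constant in $t$ for each $i\ge2$.*

*Proof.* Sufficiency follows from Theorem 3 with $w_i(v)=-f(v)$.

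Conversely, suppose that $\varphi_i(q)+q>\varphi_i(p)+p$. Use the construction of Case 1 with $t:=\varphi_i(q)-\varphi_i(p)$ and $\sigma=p$. The last two elements may again be $x$ and $y$. Since $t>p-q$, we have $f(S+y)<q=f(x)=f(y)$, so they are not a pendent pair in either order. ∎
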